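\documentclass[12pt]{article}

\usepackage{amssymb,latexsym,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sym}{Sym}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\CC{{\cal C}}
\def\R{{\cal R}}
\def\ov{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\grp#1{\langle #1\rangle}

\def\proof{{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex\medskip}

\newtheorem{formula}{}[section]
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-2mm}{-2mm}
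{\bf\normalsize}}
\def\sbsn{\subsection{\hspace{-5mm}}}
\makeatother

\title{On imprimitive equivalenced schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let all nondiagonal basis relations of an association scheme have the same valency $k\ge 2$.
It is proved that if the scheme has a proper block with more than $k+1$ points, then it is
the scheme of a Frobenius group. This is a common generalization of the Wielandt theorem on
3/2-transitive groups and the Veblen--Young theorem for finite affine spaces. For commutative
schemes, blocks with $k+1$ points give exceptions iff there is a non-Desarguesian projective
plane of order~$k+1$.
\end{abstract}

\section{Introduction}

An association scheme $\CC$ on a finite set $V$ is called {\it equivalenced} of {\it valency}~$k$
if each of its nondiagonal basis relations has valency $k$ (the terminology is recalled in
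Section~\ref{s2}). The schemes with $k=1$ are just the regular groups, and we always assume that
$k\ge 2$. The 2-orbits of a transitive group form an equivalenced scheme iff the group is
3/2-transitive. The main examples are the {\it Frobenius schemes}, i.e. the schemes of Frobenius
groups; among them are the cyclotomic schemes over finite fields and near-fields. Other examples
come from geometry. If the lines of a finite affine space have $k+1$ points, then sorting the pairs
of points by the direction of the joining line gives an equivalenced scheme of valency~$k$.

By a theorem of Wielandt, an imprimitive 3/2-transitive group is a Frobenius group. Bagherian,
Ponomarenko and Rahnamai Barghi \cite{BPR} used it to find the automorphism groups of imprimitive
cyclotomic schemes over near-fields; the primitive case was completed in~\cite{CV}. The Wielandt
theorem needs a group to start with, and it does not carry over to arbitrary schemes: the scheme of
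a non-Desarguesian affine plane is imprimitive and equivalenced, but it is not the scheme of any
group. On the other hand, by the Veblen--Young theorem the group does exist as soon as an affine
space has a proper subspace larger than a line. Our main result says that the same is true for all
equivalenced schemes. Note that a nontrivial block of such a scheme has at least $k+1$ points.

\begin{theorem}\label{main}
Let $\CC$ be an imprimitive equivalenced scheme of valency $k$. Then at least one of the following
statements holds:
\begin{enumerate}
\item[{\rm(1)}] $\aut(\CC)$ is a Frobenius group and $\CC$ is the scheme of this group,
\item[{\rm(2)}] each nontrivial block of $\CC$ has exactly $k+1$ points, and there exists a
projective plane of order $k+1$.
\end{enumerate}
\end{theorem}

No commutativity, no automorphisms and no lower bound on $|V|$ are assumed here. In case (1) the
set $V$ becomes a nilpotent group, and the basis relations correspond to the orbits of a fixed
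point free group of its automorphisms. In particular, each prime power exactly dividing $|V|$ is
congruent to $1$ modulo $k$. By the Bruck--Ryser theorem, case (2) is impossible for
$k=5,13,20,21$ and infinitely many other valencies.

The earlier results in this direction have additional hypotheses. Equivalenced schemes of valency
at most $4$ are Frobenius (see \cite{Mo} and the references there). Muzychuk and Ponomarenko
\cite{MP} proved that a pseudocyclic scheme is Frobenius if $|V|$ is large compared with $k$; a bound
cubic in $k$ is given in~\cite{CP17}. Evdokimov and Ponomarenko \cite[Theorem~5.11]{EP} treated
imprimitive equivalenced schemes satisfying a regularity condition of higher order. The closest work is
that of Ponomarenko and Ryabov \cite{PR}. They consider imprimitive schemes which are known in
advance to have the intersection numbers of a Frobenius scheme. They prove that such a scheme is
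Frobenius if it satisfies the 4-condition or has a long enough chain of blocks. They also ask for a
purely combinatorial description of Frobenius groups. Theorem~\ref{main} provides one, and it covers
the primitive case as well. It is parallel to the classical fact that a plane is Desarguesian iff
it lies in a space of higher dimension.

\begin{corollary}\label{embed}
A scheme of rank at least $3$ is a Frobenius scheme iff it is isomorphic to the scheme induced by
some equivalenced scheme on a proper block.
\end{corollary}

The next theorem shows that case (2) of Theorem~\ref{main} cannot be omitted. For commutative
schemes it determines the valencies for which this case is needed.

\begin{theorem}\label{des}
Given $k\ge 2$ the following statements are equivalent:
\begin{enumerate}
\item[{\rm(1)}] each imprimitive commutative equivalenced scheme of valency $k$ is a Frobenius
scheme,
\item[{\rm(2)}] each projective plane of order $k+1$ is Desarguesian.
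\end{enumerate}
\end{theorem}

We do not know whether a non-Frobenius scheme in case (2) of Theorem~\ref{main} must have
$(k+1)^2$ points. This is so when duality is available. Recall that a commutative scheme is
{\it pseudocyclic} of valency $k$ if all its nontrivial valencies and multiplicities equal~$k$.

\begin{corollary}\label{transl}
Let $\CC$ be an imprimitive pseudocyclic translation scheme of valency~$k$ over an abelian group
$V$. If $|V|\ne(k+1)^2$, then $\CC$ is the scheme of the group $V\rtimes K$ for a fixed point free
group $K\le\aut(V)$.
\end{corollary}

The proofs rest on Lemma~\ref{key}, which recovers the whole scheme from the way its points are
joined to a single block. It gives a criterion for an automorphism of the block to extend to the
scheme (Theorem~\ref{ext}). This already proves Theorem~\ref{main} in an elementary way when one
nontrivial block properly contains another (Corollary~\ref{easy}). In general, the automorphism group of a
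block is 3/2-transitive and contains a subset which is sharply transitive on each nondiagonal
2-orbit. Such subsets are studied in Section~\ref{s4}. There we use the classification of
3/2-transitive groups \cite{LPS}, which depends on the classification of finite simple groups. The
proofs are completed in Section~\ref{s5}.

\section{Association schemes and 3/2-transitive groups}\label{s2}

\sbsn
Let $\R$ be a partition of $V^2$ which contains the diagonal and, together with each relation $s$,
its transpose $s^*$. Denote by $r(x,y)$ the element of $\R$ containing $(x,y)$. The pair
$\CC=(V,\R)$ is a {\it scheme} if for all $s,t,u\in\R$ the number
$$
c_{st}^u=|\{z\in V:\ r(x,z)=s,\ r(z,y)=t\}|
$$
is the same for all $(x,y)\in u$. The elements of $\R$ are the {\it basis relations}, and $|\R|$ is
the {\it rank}. We set $xs=\{y:\ (x,y)\in s\}$ and call $|xs|$ the {\it valency} of $s$. The
composition of relations $s$ and $t$ is written $s\cdot t$. The adjacency matrices $A(s)$,
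$s\in\R$, span a complex algebra $\A$ closed under the conjugate transpose. The scheme is
{\it commutative} if $\A$ is. The group $\aut(\CC)$ consists of the permutations of $V$ preserving
the function $r$. The 2-orbits of a transitive group $\Gamma$ form a scheme $\Inv(\Gamma)$, the
{\it scheme of} $\Gamma$.

An {\it equivalence} of $\CC$ is an equivalence relation on $V$ which is a union of basis relations.
Its classes are called {\it blocks}. A block $B$ and the corresponding equivalence are
{\it nontrivial} if $1<|B|<|V|$, and $\CC$ is {\it imprimitive} if it has a nontrivial block. The
basis relations meeting $B^2$ induce a scheme $\CC_B$ on $B$. The connected components of a union of
basis relations are the classes of an equivalence of $\CC$. For these facts see~\cite{CP}.

\sbsn
Mappings act on the right and are composed from left to right. For a group $N$ we set
$N^\#=N\setminus\{1\}$. Standard facts on finite groups, including Frobenius groups and subgroups
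of $\PGL_2(p)$, can be found in \cite{Hu}.

A transitive nonregular group is {\it 3/2-transitive} if the stabilizer of a point has orbits of
equal size on the remaining points. All two point stabilizers of such a group have the same order,
which we denote by $d$. The group is Frobenius iff $d=1$.

\begin{theorem}\label{wiel}{\rm\cite[Theorem~10.4]{W}}
A 3/2-transitive group is primitive or Frobenius.\bull
\end{theorem}

The following is \cite[Corollaries~2 and~3, Table~1]{LPS}. The value of $d$ in (2) is taken from
\cite{BGLPS}, and the condition on $|H|$ in (d) from \cite[Theorem~6]{GLPST}.

\begin{theorem}\label{lps}
Let $G$ be a 3/2-transitive group which is neither 2-transitive nor Frobenius. Then one of the
following holds:
\begin{enumerate}
\item[{\rm(1)}] $G$ is $A_7$ or $S_7$ acting on the $2$-subsets of seven letters,
\item[{\rm(2)}] $G$ is almost simple with socle $\PSL_2(2^f)$, has degree $2^{f-1}(2^f-1)$, and $d=2$,
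\item[{\rm(3)}] $G=NH$ is a primitive affine group with translation group $N$ of order $p^f$ and
$H\le\GL(N)$, and either
\begin{enumerate}
\item[{\rm(a)}] $d=2$, or
\item[{\rm(b)}] $H\le\GaL_1(p^f)$, or
\item[{\rm(c)}] $f=2$, or
\item[{\rm(d)}] $p^f=81$ and $H$ is solvable of order prime to $3$, or
\item[{\rm(e)}] $p^f=81$ and $\SL_2(5)\trianglelefteq H\le\GaL_2(9)$.\bull
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (a) includes the groups of monomial $2\times2$ matrices of determinant $\pm1$ and the
exceptional group of degree $13^4$.

\section{An extension criterion for automorphisms}\label{s3}

\sbsn
In this section $\CC=(V,\R)$ is an equivalenced scheme of valency $k$, $\Gamma=\aut(\CC)$, and $E$
is a nontrivial equivalence of $\CC$. By a block we mean a class of $E$. Let $q$ be the size of a
block, so that $q\equiv1\pmod k$ and $q>k$. Given a block $B$ and a point $x\notin B$, we call the
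mapping
$$
\sigma_x:\ y\mapsto r(x,y),\qquad y\in B,
$$
the {\it frame} of $x$ on $B$. Its image is called the {\it type} of $x$ over $B$. The following
lemma is essentially known (cf. \cite[Section~3.3]{CP} and \cite[Section~4]{PR}).

\begin{lemma}\label{frames}
All frames are injective, and the types form a partition of the set of basis relations outside $E$.
Given distinct elements $s,s'$ of a type, there is a basis relation $t(s,s')\subset E$ such that for
any two points $y,y'$ of a block the number of points $x$ with $r(x,y)=s$ and $r(x,y')=s'$ is $1$ if
$r(y,y')=t(s,s')$, and is $0$ otherwise.
\end{lemma}
\proof Let $s\in\R$, $s\not\subset E$. A block meeting $xs$ does so in
$j=\sum_{t\subset E}c_{st}^s$ points. So $j$ divides $k$, and the relation $s\cdot E$ has valency
$qk/j$. This relation is a union of nondiagonal basis relations. Hence $k$ divides $qk/j$, i.e. $j$
divides $q$. Thus $j=1$ and the frames are injective.

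If a basis relation $s'$ is contained in $s\cdot E$, then $c_{s't}^s\ne0$ for some $t\subset E$. So
a type containing $s$ consists exactly of the basis relations contained in $s\cdot E$. Therefore
the types form a partition.

Let $s\ne s'$ belong to one type and $(x,y)\in s$. Exactly one point $y'$ in the block of $y$
satisfies $r(x,y')=s'$. Hence $\sum_{t\subset E}c_{s't^*}^s=1$, and the diagonal does not contribute
to this sum. For nondiagonal $t$ we have $|s|=|t|$, and counting triangles gives
$c_{s^*s'}^t=c_{s't^*}^s$. This proves the last statement.\bull

In particular,
\begin{equation}\label{agree}
\text{the frames of two distinct points agree on at most one point of $B$.}
\end{equation}
For a type $a$ let $\Sigma_a(B)$ be the set of frames on $B$ with image $a$. It has $kq$ elements,
since the points of type $a$ over $B$ form the union of the sets $ys^*$, $s\in a$, for any fixed
$y\in B$. If $\sigma\in\Sigma_a(B)$ and $\sigma'\in\Sigma_a(B')$, then by Lemma~\ref{frames} the
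bijection $\sigma\sigma'^{-1}:B\to B'$ preserves the function $r$. So the permutation groups
$$
G(B)=\aut(\CC_B)
$$
are pairwise isomorphic.

Let us call a subset $\Sigma$ of a transitive group $G$ {\it sharp} if for any two pairs in the same
nondiagonal 2-orbit of $G$ exactly one element of $\Sigma$ takes the first pair to the second.
Lemma~\ref{frames} immediately gives the following statement.

\begin{corollary}\label{block}
The group $G(B)$ is 3/2-transitive and $\CC_B=\Inv(G(B))$. For each type $a$ and each
$\sigma\in\Sigma_a(B)$ the set $\Sigma_a(B)\sigma^{-1}$ is a sharp subset of $G(B)$.\bull
\end{corollary}

If $q=k+1$, then $\Sigma_a(B)$ is a sharply 2-transitive set of bijections. As usual, their graphs
together with the rows and columns of $B\times a$ are the lines of an affine plane of order~$q$
(see \cite[Section~3.2]{De}). We denote it by $\Pi_a(B)$.

\begin{lemma}\label{parallel}
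Let $N\le\sym(B)$ be a regular group with $N\Sigma_a(B)=\Sigma_a(B)$. If
$\sigma,\sigma'\in\Sigma_a(B)$ agree nowhere, then $\sigma'\in N\sigma$.
\end{lemma}
\proof The graphs of the $q$ frames in $N\sigma$ partition $B\times a$. If
$\sigma'\notin N\sigma$, then by (\ref{agree}) the $q$ points of the graph of $\sigma'$ lie in
distinct parts. So one of them lies in the graph of $\sigma$.\bull

\sbsn
The relation between two points can be read off from their frames.

\begin{lemma}\label{key}
Let $B$ be a block, $x,x'\in V\setminus B$ and $u\in\R$. Then
$$
r(x,x')=u\quad\Longleftrightarrow\quad\sum_{y\in B}c_{u,\,r(x',y)}^{\,r(x,y)}>k.
$$
\end{lemma}
\proof The sum counts the pairs $(z,y)\in xu\times B$ with $r(z,y)=r(x',y)$. In such a pair
$z\notin B$. By (\ref{agree}) a point $z\ne x'$ occurs in at most one pair. So the sum is at most
$|xu|=k$ if $x'\notin xu$. If $x'\in xu$, then $z=x'$ occurs in $q>k$ pairs.\bull

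Denote by $\Gamma_B$ the setwise stabilizer of $B$ in $\Gamma$, and set
$$
F(B)=\{g\in G(B):\ g\Sigma_a(B)=\Sigma_a(B)\ \text{for all types}\ a\}.
$$

\begin{theorem}\label{ext}
The restriction to $B$ is an isomorphism from $\Gamma_B$ onto $F(B)$. A nonidentity element of
$\Gamma_B$ fixes no point outside $B$ and at most one point of $B$.
\end{theorem}
\proof By (\ref{agree}) a point outside $B$ is determined by its frame. If $\gamma\in\Gamma_B$
induces $g$ on $B$, then
\begin{equation}\label{rule}
\sigma_{x^\gamma}=g^{-1}\sigma_x,\qquad x\in V\setminus B.
\end{equation}
So $g\in F(B)$, and $g$ determines $\gamma$. Conversely, extend $g\in F(B)$ to a permutation
$\gamma$ of~$V$ by (\ref{rule}). Then $r(x^\gamma,y^\gamma)=r(x,y)$ for all $x\in V$ and $y\in B$.
Hence replacing $(x,x')$ by $(x^\gamma,x'^\gamma)$ only permutes the terms of the sum in
Lemma~\ref{key}. Thus $\gamma\in\Gamma$.

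If $g\ne1$, then $x^\gamma\ne x$ for $x\notin B$ by (\ref{rule}). The frames of these two points
agree on the fixed points of $g$, and we are done by (\ref{agree}).\bull

From now on we identify $F(B)$ with $\Gamma_B$. Thus $\Gamma_y=F(B)_y$ for $y\in B$.

\begin{corollary}\label{crit}
Suppose that an integer $c>1$ divides $|\Gamma_y|$ for all $y\in V$. Then $\Gamma$ is a Frobenius
group. If in addition $|\Gamma_y|\ge k$ for some $y$, then $\CC=\Inv(\Gamma)$.
\end{corollary}
\proof By Theorem~\ref{ext} the group $\Gamma_y$ is semiregular on $V\setminus\{y\}$. So the size
of an orbit of $\Gamma$ is $1$ or $0$ modulo $c$ according as it contains $y$ or not. Since $y$ is
arbitrary, $\Gamma$ is transitive and hence Frobenius. If $|\Gamma_y|\ge k$, then $\Gamma_y$ is
transitive on each set $ys$.\bull

\begin{corollary}\label{easy}
Statement (1) of Theorem~\ref{main} holds if $G(B)$ is a Frobenius group. In particular, it holds if
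the scheme $\CC_B$ is imprimitive.
\end{corollary}
\proof If $G(B)$ is Frobenius, then its only sharp subset is $G(B)$ itself. So $F(B)=G(B)$ for all
blocks $B$, and Corollary~\ref{crit} applies with $c=k$. The second statement follows from
Corollary~\ref{block} and Theorem~\ref{wiel}.\bull

\section{Sharp subsets of 3/2-transitive groups}\label{s4}

\sbsn
Let $G$ be a 3/2-transitive group and $H$ the stabilizer of a point $y$. A set $\Theta\subset H$ is
called a {\it transversal} if it is sharply transitive on each orbit of $H$ other than $\{y\}$.
Equivalently, $\Theta$ meets each right coset of each subgroup $H_v$, $v\ne y$, in exactly one
element. In this case
\begin{equation}\label{nofix}
\theta'\theta^{-1}\ \text{fixes no point other than $y$},\qquad
\theta,\theta'\in\Theta,\ \theta\ne\theta'.
\end{equation}
We say that a group $K$ {\it stabilizes} a set $\Theta$ if $K\Theta=\Theta$. Multiplying a
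transversal on the right by an element of $H$ gives a transversal with the same stabilizer and the
same set $\Theta\Theta^{-1}$. For sharply 2-transitive sets, restrictions of the kind proved below
go back to Lorimer and O'Nan (see \cite{ON}).

\begin{theorem}\label{sharp}
Let $G$ be a 3/2-transitive group which has a sharp subset and is neither 2-transitive nor
Frobenius. Then $G=NH$ is a primitive affine group with translation group $N$. There is a
nontrivial normal subgroup $K_0$ of $H$ such that $K_0$ stabilizes all transversals, $NK_0$
stabilizes all sharp subsets of $G$, and either
\begin{enumerate}
\item[{\rm(1)}] $K_0$ is irreducible on $N$, or
\item[{\rm(2)}] $|K_0|=2$, and each transversal $\Theta$ is stabilized by an irreducible Sylow
$5$-subgroup of $H$ which is normalized by $\Theta\Theta^{-1}$.
\end{enumerate}
\end{theorem}

We construct $K_0$ separately in the cases of Theorem~\ref{lps}. In the affine case $y$ is the zero
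vector.

\begin{lemma}\label{d2}
Let $d=2$, let $t_v$ be the involution in $H_v$, and let $K_0$ be generated by all products
$t_vt_w$. Then $1\ne K_0\trianglelefteq H$ and $K_0$ stabilizes all transversals. If $G$ is affine,
then $K_0$ is irreducible.
\end{lemma}
\proof A transversal $\Theta$ contains exactly one of $h$ and $t_vh$ for each $h\in H$. So
$t_v\Theta=H\setminus\Theta$ and $K_0\Theta=\Theta$. The involutions $t_v$ are not all equal, and so
$K_0\ne1$. Let $G=NH$ be affine and let $D$ be generated by all $t_v$. Since $|D_v|=2$ for all
$v\ne y$, the group $ND$ is 3/2-transitive and not Frobenius. So $D$ is irreducible by
Theorem~\ref{wiel}. As $D=H_vK_0$ for all $v\ne y$, the group $K_0$ has the same orbits as $D$. Hence
it is irreducible too.\bull

\begin{lemma}\label{semilin}
In case {\rm(b)} with $d\ge3$, the group $H$ has a nontrivial irreducible normal subgroup $K_0$
stabilizing all transversals.
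\end{lemma}
\proof Identify $N$ with the field of order $p^f=q_0^d$. The group $H_v$ embeds into the Galois
group, so it is generated by $x\mapsto v^{1-q_0}x^{q_0}$. Therefore $H$ contains the group $U$ of
multiplications by the $(q_0-1)$th powers.

Let $p^f\ne64$. Since $f\ge3$, by the Zsigmondy theorem some prime divides $p^f-1$ but no $p^i-1$
with $0<i<f$. Let $K_0$ be the subgroup of $U$ of this prime order. Then $K_0H_v$ is a Frobenius
group with complement $H_v$. If $p^f=64$, then $d=3$, for otherwise $U$ is transitive on $N^\#$. In
this case take $K_0=U$, a group of order $21$.

In both cases $K_0$ is irreducible and normal in $H$, and each element of $K_0H_v\setminus K_0$
fixes a nonzero vector. Let $\theta$ belong to a transversal $\Theta$. The set $K_0H_v\theta$ is a
union of $|K_0|$ right cosets of $H_v$, so it contains $|K_0|$ elements of $\Theta$. By
(\ref{nofix}) all of them lie in $K_0\theta$. Thus $K_0\theta\subset\Theta$.\bull

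\begin{lemma}\label{dim2}
The conclusion of Lemma~\ref{semilin} holds in case {\rm(c)} with $d\ge3$.
\end{lemma}
\proof An irreducible subgroup of $\GL_2(p)$ of order divisible by $p$ contains $\SL_2(p)$, which is
transitive on $N^\#$. So $H$ is a $p'$-group, and its image $\ov H$ in $\PGL_2(p)$ is cyclic,
dihedral, $A_4$, $S_4$ or $A_5$. The group $H_v$ is cyclic and diagonalizable, and embeds into
$\ov H$. The cyclic subgroups of order $d\ge3$ of $\ov H$ are conjugate. Each of them fixes two of
the $p+1$ lines of $N$. Each line is fixed by exactly one of them, because line stabilizers in
$\ov H$ are cyclic. So there are $(p+1)/2$ such subgroups, whence
$$
(d,p)=(3,7),\ (3,19),\ (4,5)\ \text{or}\ (5,11).
$$
If $\grp v$ and $\grp w$ are the lines fixed by $H_v$, then $H_v\times H_w$ consists of all matrices
which are diagonal in the basis $v,w$ and have order dividing $d$. In the last two cases $d=p-1$
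and $\ov H$ is transitive on the lines. Then $H$ is transitive on $N^\#$, which is excluded. Thus
$d=3$.

Now $H_v\times H_w=Z\times\grp u$, where $Z$ is the scalar group of order $3$ and $u\in\SL_2(p)$ has
order $3$. The conjugates of $u$ generate a normal subgroup $S$ of $H$, isomorphic to $\SL_2(3)$ for
$p=7$ and to $\SL_2(5)$ for $p=19$. Let $K_0$ be the quaternion subgroup of $S$ in the first case,
and $K_0=S$ in the second. All groups $H_v$ lie in $Z\times S$. So it suffices to show that $K_0$
stabilizes any set $\Theta\subset Z\times S$ that meets exactly once each right coset of each $H_v$
in $Z\times S$.

For each $u\in S$ of order $3$, the set $\Theta$ meets a right coset of $Z\times\grp u$ in a common
transversal of two of its subgroups of order $3$. Such a set is a coset of one of the other two,
i.e. of $Z$ or of $\grp u$. Suppose that some $\theta\in\Theta$ is the only element of $\Theta$ in
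$Z\theta$. Then each $u\theta$ belongs to $\Theta$ and has the same property. So $\Theta=S\theta$
and we are done. Otherwise $\Theta=ZT$, where $T\subset S$ meets each right coset of each $\grp u$
exactly once.

Let $\pi$ be an irreducible unitary representation of $S/\{\pm1\}$ of degree greater than~$1$. Since
$\grp uT=S$, the image of the operator $\sum_{t\in T}\pi(t)$ is orthogonal to the fixed space of
$\pi(u)$. For $A_4$ and $A_5$ these fixed spaces are nonzero, so together they span the whole space.
Thus $\sum_{t\in T}\pi(t)=0$. It follows that the image of $T$ in $S/\{\pm1\}$, counted with
multiplicities, is constant on the cosets of the commutator subgroup.

For $p=19$ this is impossible because $|T|=40$. For $p=7$ we have $|T|=8$. So either $T$ is a coset
of $K_0$, or $T$ contains one element from each pair $\pm g$ in two cosets of $K_0$. To exclude the
latter, view $S$ as the group of Hurwitz unit quaternions. Then $T$ is the union of two orthonormal
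bases. The quotient of elements from different bases has order $3$ or $6$, and order $3$ is
forbidden. So all inner products between the two bases equal $1/2$, which is absurd.\bull

\sbsn
It remains to consider the degree $81$.

\begin{lemma}\label{sol81}
In case {\rm(d)} either $H\le\GaL_1(81)$ or $d=2$.
\end{lemma}
\proof Let $H\not\le\GaL_1(81)$. The order of $H$ divides $2^9\cdot5\cdot13$. A subgroup of order
$5$ is irreducible and has normalizer $\GaL_1(81)$, and a subgroup of order $13$ fixes a unique
line. So the Fitting subgroup $X$ of $H$ is a $2$-group. Elements of odd order of $H$ act faithfully
on $X/\Phi(X)$. Since $2$ has order $12$ modulo $13$, there is no element of order~$13$.

Suppose that $g\in H$ has order $5$. An abelian $2$-subgroup normalized by $g$ has at most four
homogeneous components on $N$. So $g$ fixes each of them, there is only one, and the subgroup is
cyclic. A minimal $g$-invariant subgroup $Y\le X$ not centralized by $g$ is elementary abelian or
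special, with $|Y/\Phi(Y)|=16$. By the above, $Y$ is extraspecial of order $32$ with center
$\{\pm1\}$. Having an automorphism of order $5$, it is the central product of a dihedral group and a
quaternion group. Its subgroups not containing $-1$ have order at most $2$. Thus the sizes of the
$H$-orbits on $N^\#$ are divisible by $16$ and by $5$, contrary to the intransitivity of $H$.

So $H$ is a $2$-group, and it preserves a decomposition $N=N_1\oplus N_2$ with $|N_i|=9$. For
nonzero $v\in N_1$ and $w\in N_2$, the group $H_v\cap H_w$ has index at most $2$ in $H_{v+w}$. Hence it has
index at most $2$ in $H_v$ and in $H_w$. A subgroup of $\GL_2(3)$ with all orbits of size at most $2$
has order at most $2$. Thus $H_v$ induces a group of order at most $2$ on $N_2$, and so does $H_w$
on $N_1$. In particular, the pointwise stabilizer $Y$ of $N_2$ in $H$ has order at most $2$. If
$d\ge4$, then $H_v\cap Y\ne1$ for all $v\in N_1$. Then $Y\ne1$ fixes $N$ pointwise, a
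contradiction.\bull

\begin{lemma}\label{nonsol81}
In case {\rm(e)} each transversal $\Theta$ is stabilized by $-1$ and by an irreducible Sylow
$5$-subgroup of $H$ which is normalized by $\Theta\Theta^{-1}$.
\end{lemma}
\proof The normalizer of $A_5$ in $\PGaL_2(9)$ is $S_5$. It acts on the ten lines of $\F_9^2$ as on
the $2$-subsets of five letters, and its odd elements come from the maps that are not
$\F_9$-linear. The group $\SL_2(5)$ has two orbits of size $40$ on $N^\#$, and they are also the
orbits of $H$. Each of them meets a line in a coset of the group $\mu_4$ of squares of
$\F_9^\times$. So the kernel of the homomorphism $H\to S_5$ lies in $\mu_4$. An odd element of $H$
fixing a line acts on it as $x\mapsto\lambda x^3$ with $\lambda\in\mu_4$, and hence fixes a nonzero
vector. By (\ref{nofix}), all odd elements of $\Theta\Theta^{-1}$ therefore map to $4$-cycles.

Fix $\theta\in\Theta$. Let $n_1,n_2,n_3,n_4$ be the numbers of $\theta'\in\Theta$ for which
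$\theta'\theta^{-1}$ maps to the identity, a double transposition, a $3$-cycle and a $4$-cycle,
respectively. Exactly $4$ elements of $\Theta$ take a given $2$-subset to a given $2$-subset. The
permutation module on letters embeds into that on $2$-subsets, so exactly $8$ elements take a
given letter to a given letter. Counting fixed $2$-subsets and fixed letters we get
$$
10n_1+2n_2+n_3=40,\qquad 5n_1+n_2+2n_3+n_4=40.
$$
Hence $3n_3+2n_4=40$ and $0<n_4\le20$. But $n_4$ is the number of elements of $\Theta$ with parity
opposite to that of $\theta$, and $\theta$ is arbitrary. Thus $\Theta$ has $20$ elements of each
parity, and
\begin{equation}\label{counts}
n_3=0,\qquad 5n_1+n_2=20.
\end{equation}

Take $v\in N^\#$ and $\theta'\in\Theta$ with $v\theta'=-v\theta$. The element
$g=\theta'\theta^{-1}$ fixes a line, so it maps to the identity or to a double transposition. In the
second case $g$ is linear of trace~$0$, and so it has eigenvalue $1$, contrary to (\ref{nofix}).
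Thus $g=-1$ and $-\Theta=\Theta$.

Let $U$ be the image of $\Theta$ in $S_5$. Distinct elements of $U$ agree on at most one letter. Let
$m_{ij}$ be the number of even elements of $\Theta$ taking the letter $i$ to $j$. Then
$\sum m_{ij}=100$, and $\sum m_{ij}^2=400$ by (\ref{counts}). So $m_{ij}=4$ for all $i,j$. We claim
that $U$ contains five even permutations no two of which agree anywhere. This is clear if each even
element of $U$ has four preimages in $\Theta$. Otherwise, multiplying on the right by an even
element, we can assume that the identity lies in $U$ and has fewer than four preimages. Then for
each $i$ the set $U$ contains a double transposition $t_i$ fixing $i$. For $i\ne j$ the
permutations $t_i$ and $t_j$ do not commute, so $t_it_j$ is a $5$-cycle by (\ref{counts}). This
proves the claim.

Any two of these five permutations differ by a $5$-cycle. So they are the rows of a Latin square of
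order $5$ without $2\times2$ subsquares, and such a square is isotopic to the table of $\Z_5$. After
another right multiplication we can assume that $U$ contains all translations of $\Z_5$. Any other
$\varphi\in U$ agrees with each translation at most once, i.e. $x\mapsto x\varphi-x$ is a bijection.
All $15$ permutations of $\Z_5$ with this property are affine. Thus $\Theta$ lies in the preimage
$H_1$ of $\AGL_1(5)$ in $H$.

The group $H_1$ has order $40$ or $80$ and the same orbits as $H$. Its Sylow $5$-subgroup $K$ is
normal and irreducible. If $|H_1|=40$, then $\Theta=H_1$. Otherwise apply Lemma~\ref{d2} to $NH_1$.
The involutions $t_v$ are not scalar, so they map onto the involutions of $\AGL_1(5)$. Hence the
products $t_vt_w$ generate a group containing $K$. In both cases $K\Theta=\Theta$.\bull

{\bf Proof of Theorem~\ref{sharp}.} In case (1) of Theorem~\ref{lps} the ordered pairs of distinct
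intersecting $2$-subsets correspond to the ordered triples of letters. A sharp subset would be a
sharply 3-transitive set of degree $7$. This would give a projective plane of order $6$, which does
not exist. In all other cases Lemmas~\ref{d2}--\ref{nonsol81} provide a group
$1\ne K_0\trianglelefteq H$ which stabilizes all transversals and, for affine $G$, satisfies (1)
or (2).

Let $\Sigma$ be a sharp subset of $G$ and $\sigma\in\Sigma$. Then $\Sigma\sigma^{-1}\cap H$ is a
transversal, so $K_0\sigma\subset\Sigma$. Thus the elements of $G$ stabilizing all sharp subsets
form a nontrivial normal subgroup. It contains the socle of $G$, which is the unique minimal normal
subgroup. Since a sharp subset exists, no nonidentity element of this subgroup fixes two points.
This excludes case (2) of Theorem~\ref{lps}, where the socle is neither regular nor Frobenius.\bull

\section{Proof of Theorems~\ref{main} and~\ref{des}}\label{s5}

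\sbsn\label{central}
We return to the notation of Section~\ref{s3}. Suppose that an abelian group $N\le\Gamma$ fixes each
block and acts regularly on it. If $B\ne B'$ are blocks, then all points of $B$ have the same type
$a$ over $B'$. We call it the type of the pair $(B,B')$. Conjugation by the frame of a point
$x\in B$ on $B'$ gives an embedding $h_{BB'}:N\to\sym(a)$. It does not depend on $x$, because $N$ is
abelian. Thus
$$
r(x,y^\nu)=r(x,y)^{\nu h_{BB'}},\qquad x\in B,\ y\in B',\ \nu\in N.
$$
We say that $N$ is {\it central} if
\begin{enumerate}
\item[(C1)] for each $\nu\in N$ the relation $r(x,x^\nu)$ does not depend on $x\in V$,
\item[(C2)] the image $N_a$ of $h_{BB'}$ depends only on the type $a$ of $(B,B')$.
\end{enumerate}
In this subsection $N$ is assumed to be central. Denote by $H$ the group of automorphisms of $N$
preserving the function $\nu\mapsto r(x,x^\nu)$. If $(B,B')$ and $(B_1,B_1')$ have the same type,
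then $h_{BB'}^{}h_{B_1B_1'}^{-1}\in H$ by Lemma~\ref{frames}. We write $\wh N$ for the group of
characters of $N$, and let an isomorphism $h$ act on characters by the rule $(\xi h)(\nu h)=\xi(\nu)$.

Fix a block $B_0$ and a point $y\in B_0$. We identify $B_0$ with $N$ by means of
$\nu\mapsto y^\nu$, so that $H$ acts on $B_0$. Set $h_B=h_{BB_0}$, and let $C_a$ be the set of
blocks of type $a$ over $B_0$; it has $k$ elements. If $B,B'\in C_a$ are distinct, then
\begin{equation}\label{fpf}
\nu h_B\ne\nu h_{B'},\qquad\nu\in N^\#.
\end{equation}
Indeed, choose $x\in B$ and $x'\in B'$ with $r(x,y)=r(x',y)$. If (\ref{fpf}) fails, then the frames
of $x$ and $x'$ also agree on $y^\nu$, contrary to (\ref{agree}).

It follows that the orbits of $H$ on $N^\#$ are the level sets of the function
$\nu\mapsto r(x,x^\nu)$, and so have size $k$. By the Brauer permutation lemma, (\ref{fpf}) holds
for nontrivial characters too, and $H$ has equally many orbits on $N$ and on $\wh N$. So each orbit
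$O$ of $H$ on $\wh N^\#$ has size $k$. The set $O_a=Oh_{BB'}\subset\wh N_a$ depends only on the
type $a$ of $(B,B')$. Let $M_O$ be the disjoint union of all sets $O_a$ and a symbol $1$. For
$\xi\in O$ set
$$
\delta_\xi(B,B')=\xi h_{BB'}\quad(B\ne B'),\qquad \delta_\xi(B,B)=1.
$$
By the above, the mapping $g_\xi:B\mapsto\delta_\xi(B,B_0)$ is a bijection from the set of blocks
onto $M_O$. The same holds with any block in place of $B_0$.

\begin{lemma}\label{cocycle}
The set $M_O$ has a group structure such that
$$
\delta_\xi(B,B')\,\delta_\xi(B',B'')=\delta_\xi(B,B'')
$$
for all $\xi\in O$ and all blocks $B,B',B''$.
\end{lemma}
\proof For $\xi\in\wh N$ let $I(\xi,B,B')$ be the one-dimensional space of matrices $Z$ supported
on $B\times B'$ and such that $Z(x^\mu,z^\nu)=\xi(\nu\mu^{-1})Z(x,z)$ for all $\mu,\nu\in N$. The
sum of all these spaces is direct and contains $\A$. The product $I(\xi,B,B')I(\xi',B',B'')$ equals
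$I(\xi,B,B'')$ if $\xi=\xi'$, and is zero otherwise.

Given $\eta\in\wh N_a$, choose a nonzero function $\varphi$ on $a$ with
$\varphi(s^\lambda)=\eta(\lambda)\varphi(s)$ for all $\lambda\in N_a$, and set
\begin{equation}\label{zeta}
Z_\eta=\sum_{s\in a}\varphi(s)A(s).
\end{equation}
These $q$ matrices have the same span as the matrices $A(s)$, $s\in a$. For the symbol $1\in M_O$
let $Z_1$ be the matrix supported on $E$ with $Z_1(x,x^\nu)=\sum_{\xi\in O}\xi(\nu)$. The elements
of $\A$ supported on $E$ correspond to the $H$-invariant functions on $N$, so $Z_1\in\A$.

For each $\eta\in M_O$, the matrix $Z_\eta$ has a nonzero component in $I(\xi,B,B')$ iff $\xi\in O$
and $\delta_\xi(B,B')=\eta$. Moreover, an element of $\A$ all of whose components have $\xi\in O$
is a linear combination of the matrices $Z_\eta$, $\eta\in M_O$. This applies to $Z_\eta Z_{\eta'}$
with $\eta,\eta'\in M_O$. Given $\xi\in O$ and $B''$, this product has a nonzero component in
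$I(\xi,B,B'')$ for exactly one block $B$. It is found from $\delta_\xi(B',B'')=\eta'$ and
$\delta_\xi(B,B')=\eta$. Hence $Z_\eta Z_{\eta'}$ is a multiple of a single matrix $Z_{\eta''}$.
Setting $\eta\eta'=\eta''$ we get the required equality. The group axioms follow from it, since the
mappings $B\mapsto\delta_\xi(B,B')$ are bijections.\bull

Thus $\delta_\xi(B,B')=(Bg_\xi)(B'g_\xi)^{-1}$. So for $\xi,\xi'\in O$ the permutation
$g_\xi^{}g_{\xi'}^{-1}$ of the blocks transforms the function $\delta_\xi$ into $\delta_{\xi'}$. In
particular, it preserves the types of pairs. It also fixes~$B_0$. Denote by $Q$ the group generated
by these permutations for all orbits $O$. It leaves each set $C_a$ invariant.

\begin{lemma}\label{onetype}
Suppose that $Q$ is faithful on $C_a$ for some type $a$. Let $\kappa\in H$ be such that left
multiplication by $\kappa$ permutes the mappings $h_B$, $B\in C_a$. Then the permutation
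$\rho(\kappa)=g_{\xi\kappa}^{}g_\xi^{-1}$ does not depend on $\xi\in\wh N^\#$, and
\begin{equation}\label{rho}
\kappa h_B=h_{B\rho(\kappa)}\quad\text{for all}\ B\ne B_0.
\end{equation}
Moreover, $\kappa\in F(B_0)$.
\end{lemma}
\proof Let $B,B'\in C_a$ and $\kappa h_B=h_{B'}$. Then
$Bg_{\xi\kappa}=\xi\kappa h_B=B'g_\xi$ for all $\xi$. So the elements
$g_{\xi\kappa}^{}g_\xi^{-1}$ of $Q$ agree on $C_a$, and hence coincide. Now for any $B\ne B_0$ and
all $\xi$ we have $\xi\kappa h_B=Bg_{\xi\kappa}=B\rho(\kappa)g_\xi=\xi h_{B\rho(\kappa)}$. This
proves (\ref{rho}). Finally, for each type $b$ the set $\Sigma_b(B_0)$ consists of all bijections
$B_0\to b$ which induce by conjugation one of the mappings $h_B$, $B\in C_b$. So $\kappa$ stabilizes
it.\bull

\sbsn
{\bf Proof of Theorem~\ref{main}.} If all nontrivial blocks have $k+1$ points, then any of the
planes $\Pi_a(B)$ shows that statement (2) holds. Otherwise choose a maximal nontrivial equivalence
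$E$ with $q>k+1$. Then $G(B)$ is not 2-transitive, and by Corollary~\ref{easy} we can assume that it
is not Frobenius. So Theorem~\ref{sharp} applies to it. Denote its translation group by $N(B)$. By
Corollary~\ref{block} we have $N(B)K_0\le F(B)$. Hence $\Gamma$ is a Frobenius group by
Corollary~\ref{crit} with $c=|K_0|$, and it remains to prove that $|\Gamma_y|\ge k$.

Let $P$ be the Frobenius kernel of $\Gamma$; it is nilpotent by the Thompson theorem. By
Theorem~\ref{ext} the nonidentity elements of $N(B)$ have no fixed points in $V$. So
$N(B)=P\cap\Gamma_B$.
\medskip

{\bf Claim 1.} {\it The group $N=N(B)$ does not depend on $B$ and lies in the center of~$P$.}
If $|K_0|=2$, then the Frobenius complement has even order and $P$ is abelian. So let $K_0$ be
irreducible. For distinct blocks $B,B'$ we have $N(B)=N(B')$ iff all points of $B'$ have the same
type over $B$. Indeed, the necessity is clear. Conversely, the frames of the points of $B'$ on $B$
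pairwise agree nowhere, because the frames on $B'$ are injective. If they have the same type, then
by Lemma~\ref{parallel} and (\ref{rule}) the block $B'$ is an orbit of $N(B)$, and so $N(B)=N(B')$.

The latter condition on $B$ and $B'$ means that $E\cdot s\subset s\cdot E$, where $s=r(x,z)$ for any
$x\in B'$ and $z\in B$. Thus the equality $N(B)=N(B')$ defines an equivalence of $\CC$. It is larger
than $E$, because $N(B)$ is properly contained in its normalizer in the nilpotent group $P$. By the
maximality of $E$ all groups $N(B)$ coincide. So $N$ is normal in $\Gamma$, and its intersection
with the center of $P$ is nontrivial and $K_0$-invariant. The claim follows.
\medskip

Claim 1 implies (C1). The image of $h_{BB'}$ is the socle of the group of all permutations of $a$
preserving the function $t(s,s')$ of Lemma~\ref{frames}, so (C2) holds too. Thus $N$ is central. We
use the notation of Subsection~\ref{central}; here $H=G(B_0)_y$.

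The group $M=P/N$ acts regularly on the blocks and, by Claim 1, preserves each function
$\delta_\xi$. The group of all permutations preserving $\delta_\xi$ is semiregular, so it equals $M$.
Therefore $Q$ normalizes $M$. We identify the set of blocks with $M$ so that $B_0=1$. Then
$Q\le\aut(M)$. By the maximality of $E$ the pairs of blocks of a given type $a$ form a connected
graph, i.e. $C_a$ generates $M$. So $Q$ is faithful on each set $C_a$, and Lemma~\ref{onetype}
applies to all types.

Choose $B_a\in C_a$ for each $a$. By (\ref{fpf}) the set
$$
\Theta_a=\{h_B^{}h_{B_a}^{-1}:\ B\in C_a\}
$$
is a transversal in $H$, and it contains the identity. Let $L$ be the group generated by all the
sets $\Theta_a$.
\medskip

{\bf Claim 2.} {\it There is a nontrivial irreducible group $K\le H$ which is normalized by $L$ and
stabilizes all sets $\Theta_a$.} In case (1) of Theorem~\ref{sharp} take $K=K_0$. In case (2) let
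$K_a$ be the Sylow $5$-subgroup given there for $\Theta_a$. By (\ref{rho}) it stabilizes each
$\Theta_b$. So $K_a$ is contained in $\Theta_b$ and normalizes $K_b$. Hence $K_a=K_b$, and we take
this group for $K$.
\medskip

By Lemma~\ref{onetype} the set $\wt K=\{\rho(\kappa):\kappa\in K\}$ is a subgroup of $Q$ of order
$|K|$, and it is semiregular on $M^\#$.
\medskip

{\bf Claim 3.} {\it The group $\wt K$ is normal in $Q$.} Since $L$ normalizes $K$, the group
$K'=h_B^{-1}Kh_B^{}\le\aut(N_a)$ is the same for all $B\in C_a$. Each $\kappa'\in K'$ defines a
permutation $\tau$ of $C_a$ by $h_{B\tau}=h_B\kappa'$. These permutations form a group, and by
(\ref{rho}) its orbits are those of $\wt K$ on $C_a$. For every $\xi\in\wh N^\#$ we have
$\tau=g_\xi^{}\kappa'g_\xi^{-1}$ on $C_a$. So $\tau$ commutes with $Q$ on $C_a$. Since $a$ is
arbitrary, we conclude that $Q$ permutes the orbits of $\wt K$, and that the stabilizer $Q_B$ of
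$B\in M^\#$ fixes the orbit $B\wt K$ pointwise.

Thus the normal closure $X$ of $\wt K$ in $Q$ has the same orbits as $\wt K$, and the group
$M\rtimes X$ is 3/2-transitive on $M$. If it is primitive, then each orbit $B\wt K$ with
$B\in M^\#$ generates $M$, and so $Q_B=1$. If it is imprimitive, then it is Frobenius by
Theorem~\ref{wiel}. In both cases $X$ is semiregular on $M^\#$. Hence $X=\wt K$.
\medskip

Now we repeat the first half of this argument with the roles of blocks and characters interchanged.
Fix an orbit $O$. By Claim 3 the group $K''=g_\xi^{-1}\wt Kg_\xi^{}\le\sym(M_O)$ is the same for
all $\xi\in O$. Let $\kappa''\in K''$ and $\xi\in O$. Then
$g_\xi\kappa''=\rho(\kappa)g_\xi=g_{\xi\kappa}$ for some $\kappa\in K$, and $\kappa$ runs over $K$
when $\kappa''$ runs over $K''$. This equality means that
$$
\xi h_B\kappa''=\xi\kappa h_B\quad\text{for all}\ B\ne B_0.
$$
So the permutation $h_B^{}\kappa''h_B^{-1}$ of $O$ does not depend on $B$, and hence commutes
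with~$L$. The images of $\xi$ under these permutations form the set $\xi K$. Therefore the
stabilizer $L_\xi$ fixes $\xi K$ pointwise. This set generates $\wh N$, because $K$ is irreducible.
Thus $L_\xi=1$ and $|L|\le|O|=k$.

It follows that $\Theta_a=L$ for all $a$. By Lemma~\ref{onetype} we have
$L\le F(B_0)_y=\Gamma_y$, and so $|\Gamma_y|\ge k$.\bull

\sbsn
{\bf Proof of Theorem~\ref{des}.} The scheme of an affine plane of order $k+1$ is symmetric,
imprimitive and equivalenced of valency $k$. It is the scheme of a group only if the plane is
Desarguesian \cite{MP}. So (1) implies (2).

Assume (2). Let $\CC$ be a commutative equivalenced scheme of valency $k$, and let $E$ be a maximal
nontrivial equivalence of it. By Theorem~\ref{main} we can assume that $q=k+1$. Since the plane
$\Pi_a(B)$ is Desarguesian, $B$ and $a$ can be identified with $\F_q$ so that $\Sigma_a(B)$ consists
of the maps $z\mapsto\alpha z+\beta$, $\alpha\ne0$. Thus $\Sigma_a(B)$ is a coset $F_a(B)\sigma$ of
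a group $F_a(B)\cong\AGL_1(q)$. Let $N_a(B)$ be the translation subgroup of $F_a(B)$. We first
construct a central subgroup of $\Gamma$.

By commutativity $E\cdot s=s\cdot E$ for all $s$. So all points of a block $B'\ne B$ have the same
type $a$ over $B$, and then $B$ has type $a^*=\{s^*:s\in a\}$ over $B'$. By Lemma~\ref{parallel}
the frames of the points of $B'$ form a coset of $N_a(B)$, and those of the points of $B$ form a
coset of $N_{a^*}(B')$. Hence we can identify $B'$, $B$ and $a$ with $\F_q$ so that
\begin{equation}\label{diff}
r(x,z)=z-x,\qquad x\in B',\ z\in B,
\end{equation}
and $N_a(B)$ and $N_{a^*}(B')$ are the translation groups. The resulting translation group of the
set $a$ equals $\sigma^{-1}N_a(B)\sigma$ for any $\sigma\in\Sigma_a(B)$. So it depends only on $B$
and, by symmetry, only on $B'$.

Call two blocks {\it linked} if some block has type $a$ over both of them. Since $k>1$ and $E$ is
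maximal, any two blocks are joined by a chain of links. Thus the translation group $N_a$ of $a$
does not depend on $B$ and $B'$. In particular, the matrices $Z_\eta$, $\eta\in\wh N_a^\#$, can be
defined by (\ref{zeta}).

Fix a type $a$ and let $\A$ act on the space of column vectors indexed by $V$. An {\it $a$-line} at
$B$ is an eigenspace of $N_a(B)$, with nontrivial character, in the space of vectors supported on
$B$. There are $k$ of them. The $k$ blocks $B'$ of type $a$ over $B$ correspond to the $k$ values
of the coefficient $\alpha$. So a nontrivial character of $N_a(B)$ is matched with a given
nontrivial character of $N_a$ by exactly one of these blocks. By (\ref{diff}) it follows that
$Z_\eta$ maps an $a$-line at $B$ onto an $a^*$-line at a single block $B'$, and all $k$ blocks $B'$
occur as $\eta$ varies. The same holds with $a$ and $a^*$ interchanged. Moving along chains of
links, we see that for an $a$-line $\ell$ at a block $B_1$ the module $\A\ell$ contains an $a$-line
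at every block.

Let $m$ be the number of blocks, so that there are $(m-1)/k$ types. The two matrices $A(s)$ with
$s\subset E$ preserve $\ell$, and $\sum_{s\in b}A(s)$ annihilates $\ell$ for each type $b$. Hence
$$
\dim\A\ell\le1+(q-1)(m-1)/k=m.
$$
Thus $\A\ell$ is the direct sum of $m$ $a$-lines, one at each block. The $k$ modules $\A\ell$
obtained from the $a$-lines at $B_1$ are pairwise orthogonal, since $\A$ is closed under the
conjugate transpose. Together with the vectors constant on blocks they span the whole space.

Given $\nu\in N_a(B_1)$, consider the operator which fixes the vectors constant on blocks and acts
on each $\A\ell$ by the eigenvalue of $\nu$ on $\ell$. It commutes with $\A$, preserves the space of
vectors supported on any block, and acts as $\nu$ on $B_1$. For a basis relation $s$ meeting
$B\times B_1$ with $B\ne B_1$, the corresponding submatrix of $A(s)$ is a permutation matrix. It
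intertwines the restrictions of our operator to $B_1$ and to $B$. So the operator is a permutation
matrix, i.e. an automorphism of $\CC$. We obtain an abelian group $N\le\Gamma$ acting regularly on
each block. For all $B$ and $b$ its restriction to $B$ lies in $F(B)\le F_b(B)$, and so equals
$N_b(B)$. This gives (C2), and (C1) is trivial as $q=k+1$. Thus $N$ is central.

Now use Subsection~\ref{central} with arbitrary $B_0$ and $y\in B_0$. Here $H=\aut(N)$ and
$O=\wh N^\#$. Let $\ov G$ be the group of permutations of the blocks preserving the types of pairs;
then $Q\le\ov G_{B_0}$. Fix $\xi_0\in O$. By Lemma~\ref{cocycle} the group $\ov G$ contains the
permutations $g_\xi^{}\mu g_{\xi_0}^{-1}$, where $\xi\in O$ and $\mu$ is a right translation of
$M_O$. If $(B,B')$ and $(D,D')$ are pairs of the same type, then exactly one of these permutations
takes the first pair to the second. Indeed, the equation $\delta_\xi(B,B')=\delta_{\xi_0}(D,D')$
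determines $\xi$, and then $\mu$ is determined too.

So $\ov G$ is a 3/2-transitive group with a sharp subset, and $C_a$ is an orbit of $\ov G_{B_0}$. By
Theorem~\ref{sharp} the group $\ov G$ is 2-transitive, Frobenius or primitive affine. In each case
$\ov G_{B_0}$ is faithful on $C_a$. The elements of $F_a(B_0)_y$ belong to $H$ and permute the
mappings $h_B$, $B\in C_a$. By Lemma~\ref{onetype} they lie in $F(B_0)$. Thus $k$ divides
$|\Gamma_y|$ for all $y\in V$, and we are done by Corollary~\ref{crit}.\bull

\sbsn
{\bf Proof of Corollary~\ref{embed}.} Let $B$ be a proper block of an equivalenced scheme $\CC$,
and let $\CC_B$ have rank at least $3$. Then $|B|>k+1$. By Theorem~\ref{main} we have
$\CC=\Inv(\Gamma)$ for a Frobenius group $\Gamma$. So $\CC_B$ is the scheme of the Frobenius group
induced by $\Gamma_B$ on $B$. Conversely, the scheme of a Frobenius group $P\rtimes K$ is induced on
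the block $P\times1$ by the scheme of the Frobenius group $(P\times P)\rtimes K$.\bull

{\bf Proof of Corollary~\ref{transl}.} A nontrivial block containing the identity is a subgroup $U$
of $V$. The dual scheme over $\wh V$ is equivalenced of valency $k$, and the annihilator of $U$ is
a block of it of size $|V|/|U|$ (see \cite[Section~2.10]{BCN}). Since $|V|\ne(k+1)^2$, one of these
two blocks has more than $k+1$ points. So statement (1) of Theorem~\ref{main} holds for $\CC$ or for
its dual. The regular group of translations is then the Frobenius kernel. Hence this scheme is
defined by a fixed point free group of automorphisms. The other scheme is defined by the dual
action of the same group, which is also fixed point free.\bull

\begin{thebibliography}{99}

\bibitem{BPR}
J.~Bagherian, I.~Ponomarenko, A.~Rahnamai Barghi, {\it On cyclotomic schemes over finite
near-fields}, J. Algebraic Combin. {\bf 27} (2008), 173--185.

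\bibitem{BGLPS}
J.~Bamberg, M.~Giudici, M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, {\it The classification of almost
simple 3/2-transitive groups}, Trans. Amer. Math. Soc. {\bf 365} (2013), 4257--4311.

\bibitem{BCN}
A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier, {\it Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{CP17}
G.~Chen, I.~Ponomarenko, {\it Coherent configurations associated with TI-subgroups}, J. Algebra
{\bf 488} (2017), 201--229.

\bibitem{CP}
G.~Chen, I.~Ponomarenko, {\it Coherent Configurations}, Central China Normal University Press,
Wuhan, 2019.

\bibitem{CV}
D.~V.~Churikov, A.~V.~Vasil'ev, {\it Automorphism groups of cyclotomic schemes over finite
near-fields}, Sib. \`Elektron. Mat. Izv. {\bf 13} (2016), 1271--1282.

\bibitem{De}
P.~Dembowski, {\it Finite Geometries}, Springer, Berlin, 1968.

\bibitem{EP}
S.~Evdokimov, I.~Ponomarenko, {\it Separability number and schurity number of coherent
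configurations}, Electron. J. Combin. {\bf 7} (2000), \#R31.

\bibitem{GLPST}
M.~Giudici, M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, P.~H.~Tiep, {\it Arithmetic results on orbits of
linear groups}, Trans. Amer. Math. Soc. {\bf 368} (2016), 2415--2467.

\bibitem{Hu}
B.~Huppert, {\it Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{LPS}
M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, {\it The classification of 3/2-transitive permutation groups
and 1/2-transitive linear groups}, Proc. Amer. Math. Soc. {\bf 147} (2019), 5023--5037;
arXiv:1412.3912.

\bibitem{Mo}
B.~Moon, {\it Every 4-equivalenced association scheme is Frobenius}, arXiv:1712.09761.

\bibitem{MP}
M.~Muzychuk, I.~Ponomarenko, {\it On pseudocyclic association schemes}, Ars Math. Contemp. {\bf 5}
(2012), 1--25.

\bibitem{ON}
M.~E.~O'Nan, {\it Sharply 2-transitive sets of permutations}, in: Proceedings of the Rutgers Group
Theory Year 1983--1984, Cambridge University Press, 1985, 63--67.

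\bibitem{PR}
I.~Ponomarenko, G.~Ryabov, {\it On pseudofrobenius imprimitive association schemes},
arXiv:2111.01852.

\bibitem{W}
H.~Wielandt, {\it Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
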